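\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\begin{document}
\title{Matrices of optimal tree-depth:\\ a short proof via row spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a proved that the least dual tree-depth to which a matrix can be brought by row operations is the branch-depth, now usually called the contraction$^*$-depth, of its column matroid. We give a short proof of this theorem, valid over every field. The rows of an optimal matrix are picked greedily, from the leaves of a depth-decomposition to its root, and the only tool is the rank--nullity theorem.

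We also give a short proof of their algorithmic theorem, which says that an optimal matrix can be found in fixed parameter time. Our algorithm is a direct recursion, and it is parameterized by the depth alone.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Integer programs can be solved efficiently if the constraint matrix has small entries and small dual tree-depth~\cite{EisHKKLO,KouLO}. Row operations leave the feasible set unchanged but may change the dual tree-depth drastically, so one would like to know the best value that they can achieve. Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{ChaCKKP} showed that this value depends only on the column matroid: it is the branch-depth of Kardo\v s, Kr\'al', Liebenau and Mach~\cite{KarKLM}. We keep the terminology of~\cite{ChaCKKP}. Later papers say \emph{contraction$^*$-depth}, to distinguish the parameter from the branch-depth of~\cite{DevKO}.

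Branch-depth is defined by a rooted tree that satisfies certain rank inequalities, and the task is to turn such a tree into a basis. The proof in~\cite[Sections 3 and 4]{ChaCKKP} builds a basis of the \emph{column} space, starting at the root. It moves branches of the tree until certain inequalities are tight, shows that the spans of the top branches pairwise meet in the same subspace, and applies induction to quotients by this subspace. We build a basis of the \emph{row} space, starting at the leaves. The inequalities then say exactly that there is always room for one more vector. There is no need to alter the tree, to intersect spans or to take quotients.

The paper contains the following.
\begin{itemize}
\item A proof of the main theorem of~\cite{ChaCKKP} (Theorem~\ref{thm:equal} below). The complete argument is Section~\ref{sec:equal}, and it relies on no earlier result.
\item A simpler algorithm for finding an optimal matrix (Theorem~\ref{thm:alg}), and hence a simpler route to the application to integer programming (Corollary~\ref{cor:ip}).
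\end{itemize}

The characterization has been developed in several directions. Bria\'nski et al.~\cite{BriKKPS} found analogues for primal and incidence tree-depth. Bria\'nski, Kr\'al' and Lamaison~\cite{BriKL} showed that a depth-decomposition of an arbitrary matroid can be realized in an abstract extension of the matroid. The counting inequality~\eqref{eq:room} with which our proof starts appears, in terms of contractions, in~\cite[Section 4]{BriKL}; what we add is the greedy choice that finishes the proof from there. Balab\'an et al.~\cite{BalHJP} proved that a recursively defined version of the parameter has the same value on a matrix and on its abstract matroid. We stress that Theorem~\ref{thm:equal} is proved here for the original definition by trees and rank inequalities.

Our algorithm also has precursors. Gajarsk\'y, Pek\'arkov\'a and Pilipczuk~\cite{GajPP} described the contraction of a vector as an operation on the row space. Using logic, they bounded the number of contractions that lower the depth, in terms of the depth and the order of a finite field. The idea of keeping only a few of the deepest children of each vertex of a tree is borrowed from the cores used for the tree-depth of graphs by Chen et al.~\cite{CheEtAl}; see also~\cite{DvoKT}.

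\subsection{Statement of results}

Consider the row-equivalent matrices
\[
A=\begin{pmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\end{pmatrix}
\qquad\text{and}\qquad
A'=\begin{pmatrix}1&0&0&1\\1&-1&0&0\\0&0&1&1\end{pmatrix}.
\]
Any two rows of $A$ are non-zero in a common column, so $A$ has dual tree-depth three. The last two rows of $A'$ have disjoint supports, so $A'$ has dual tree-depth two. The main theorem, which is~\cite[Theorem 1]{ChaCKKP}, identifies the best possible outcome of such a transformation. All terms are defined in Section~\ref{sec:notation}.

\begin{theorem}
\label{thm:equal}
For every non-zero matrix $A$ over an arbitrary field,
\[\bd(A)=\min\{\td_D(A') : A'\text{ is row-equivalent to }A\}.\]
\end{theorem}

As in~\cite{BriKKPS}, we exclude zero matrices, for which the left side is zero and the right side is one.

The second result contains~\cite[Theorem 3]{ChaCKKP}. There, the non-polynomial factor in the running time is triple exponential in $d$ and depends on the entry complexity $\ec(A)$, and the output has entry complexity $O(d^22^{2d}\ec(A))$.

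\begin{theorem}
\label{thm:alg}
Given a positive integer $d$ and a non-zero $m\times n$ integer matrix $A$, one can, in time $2^{2^{O(d^2)}}\mathrm{poly}(m,n,\ec(A))$, either determine that $\bd(A)>d$ or find an invertible rational matrix $B$ such that
\[\td_D(BA)=\bd(A)\qquad\text{and}\qquad \ec(BA)=O\bigl(2^d(d+\ec(A))\bigr).\]
\end{theorem}

The proof in~\cite{ChaCKKP} combines an approximation algorithm, dynamic programming over a finite field, and a reduction from the rationals to a finite field. We use none of these. The one matroid result that we quote is the bound on circuits in Proposition~\ref{prop:circuit}. We do not revisit the polynomial-time approximation given in~\cite[Theorem 2]{ChaCKKP}.

Theorem~\ref{thm:alg} applies to integer programs
\begin{equation}
\label{eq:ip}
\min\{\varphi(\vx) : A\vx=\vb,\ \mathbf{l}\le\vx\le\mathbf{u},\ \vx\in\ZZ^n\}
\end{equation}
with integral data and a separable convex objective $\varphi$, and it gives~\cite[Corollary 4]{ChaCKKP}.

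\begin{corollary}
\label{cor:ip}
The problem~\eqref{eq:ip} is fixed parameter tractable with parameters $\bd(A)$ and $\ec(A)$.
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{sec:notation} collects the definitions and Section~\ref{sec:equal} proves Theorem~\ref{thm:equal}. The remaining sections are needed only for the algorithmic results. Section~\ref{sec:struct} shows that a bounded list of hyperplanes of the row space contains one of smaller depth. Section~\ref{sec:alg} turns this into a recursion and proves Theorem~\ref{thm:alg} and Corollary~\ref{cor:ip}.

\section{Notation}
\label{sec:notation}

The \emph{height} of a rooted forest is the largest number of vertices on a path from a root to a leaf. The \emph{depth} of a rooted tree is its height minus one. Two vertices are \emph{comparable} if they are equal or one is an ancestor of the other. For a vertex $v$ of a rooted tree $T$, let $T_v$ be the set consisting of $v$ and its descendants. When a vertex is \emph{removed} from a forest, its children are attached to its parent, or become roots if there is no parent. This preserves the ancestor relation among the remaining vertices. The \emph{tree-depth} of a graph is the least height of a rooted forest on its vertex set in which all adjacent vertices of the graph are comparable.

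Let $A$ be a matrix over a field $\FF$ with columns indexed by a finite set $X$. The \emph{support} of a vector $\vy\in\FF^X$ is the set of all $x$ with $\vy(x)\ne0$, and the support of a subspace is the union of the supports of its vectors. The \emph{dual graph} of $A$ has the rows as vertices, two rows being adjacent if their supports intersect. Its tree-depth is the \emph{dual tree-depth} $\td_D(A)$. The matrices $BA$ with $B$ invertible are \emph{row-equivalent} to $A$; these are the matrices with the same size and the same row space as $A$. If $A$ is rational, its \emph{entry complexity} $\ec(A)$ is the largest bit length of an entry written as a reduced fraction.

For $Y\subseteq X$, let $r(Y)$ be the rank of the columns indexed by $Y$. This is the rank function of the column matroid, and it depends only on the row space $R$ of $A$. Let $R[Y]$ be the space of all vectors of $R$ with support contained in $Y$. Let $R|_Y$ be the space obtained from $R$ by setting all coordinates outside $Y$ to zero. The natural map $R\to R|_{X\setminus Y}$ has rank $r(X\setminus Y)$ and kernel $R[Y]$, so
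\begin{equation}
\label{eq:nullity}
\dim R[Y]=r(X)-r(X\setminus Y).
\end{equation}

A \emph{depth-decomposition} of $A$ consists of a rooted tree $T$ with $r(X)$ edges and a map $f$ from $X$ to the leaves of $T$ with the following property: for each $Y\subseteq X$, the union of the paths from the root to the leaves in $f(Y)$ has at least $r(Y)$ edges. The \emph{branch-depth} $\bd(A)$ is the least depth of such a tree. A \emph{circuit} is a minimal linearly dependent set of columns. The following fact is used only in Lemma~\ref{lm:bounds}.

\begin{proposition}[{\cite[Proposition 3.4]{KarKLM}}]
\label{prop:circuit}
No circuit of a matrix $A$ has more than $2^{\bd(A)}$ elements.
\end{proposition}

\section{Optimal tree-depth of a matrix}
\label{sec:equal}

A \emph{row forest} of a subspace $R$ of $\FF^X$ is a rooted forest whose vertices $v$ carry labels $\vy_v$ such that the labels form a basis of $R$ and incomparable vertices have labels with disjoint supports. Let $\td(R)$ be the least height of a row forest of $R$; in particular, the zero space has $\td(R)=0$.

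Throughout this section, $A$ is a non-zero matrix with row space $R$. We start with the easy direction, which is argued as in~\cite[Section 4]{ChaCKKP}.

\begin{proposition}
\label{prop:easy}
A row forest of $R$ of height $d$ yields a depth-decomposition of $A$ of depth $d$.
\end{proposition}

\begin{proof}
Add a new root above all roots of the forest. The resulting tree has depth $d$ and $\dim R=r(X)$ edges. For $x\in X$, the vertices $v$ with $\vy_v(x)\ne0$ are pairwise comparable, so we can choose a leaf $f(x)$ whose path to the root contains them all. For $Y\subseteq X$, the rank $r(Y)$ is at most the number of labels that do not vanish on $Y$. These labels belong to non-root vertices on the paths from the root to $f(Y)$, and there are as many such vertices as there are edges on the paths.
\end{proof}

The converse is the heart of the matter. Given a depth-decomposition $(T,f)$ and a vertex $v$ of $T$, we write $X_v=f^{-1}(T_v)$.

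\begin{theorem}
\label{thm:greedy}
Let $(T,f)$ be a depth-decomposition of $A$. The non-root vertices $v$ of $T$ have labels $\vy_v\in R[X_v]$ that make $T$ without its root a row forest of $R$. Each $\vy_v$ can be taken from any prescribed basis of $R[X_v]$.
\end{theorem}

\begin{proof}
Let $v$ be a non-root vertex. The paths from the root to $f(X\setminus X_v)$ avoid the $|T_v|$ edges that join the vertices of $T_v$ to their parents. Thus $r(X\setminus X_v)\le r(X)-|T_v|$, and~\eqref{eq:nullity} gives
\begin{equation}
\label{eq:room}
\dim R[X_v]\ge|T_v|.
\end{equation}
Since $v$ has only $|T_v|-1$ descendants, we can proceed from the leaves upwards and choose each $\vy_v$ in the prescribed basis of $R[X_v]$ so that it is not spanned by the labels of the descendants of $v$.

If $v$ and $w$ are incomparable, then $X_v\cap X_w=\emptyset$, so $\vy_v$ and $\vy_w$ have disjoint supports. There are $r(X)=\dim R$ labels, so it remains to check that they are independent. Suppose that $\sum_w\alpha_w\vy_w=0$ non-trivially, and let $v$ be a vertex nearest to the root with $\alpha_v\ne0$. Set all coordinates outside $X_v$ to zero. This annihilates the labels of the vertices incomparable with $v$ and preserves the labels in $T_v$. The ancestors of $v$ have zero coefficients. Hence $\sum_{w\in T_v}\alpha_w\vy_w=0$, contrary to the choice of $\vy_v$.
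\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Proposition~\ref{prop:easy} and Theorem~\ref{thm:greedy} show that $\bd(A)=\td(R)$. If $A'$ is row-equivalent to $A$, then a forest witnessing $\td_D(A')$ becomes a row forest of $R$ once redundant rows are removed, so $\td(R)\le\td_D(A')$. Conversely, the labels of an optimal row forest, padded with zero rows, form a matrix row-equivalent to $A$. The zero rows are isolated in its dual graph and $\td(R)\ge1$, so its dual tree-depth is at most $\td(R)$.
\end{proof}

The basis of the column space constructed in~\cite{ChaCKKP} is easily recovered. Write $A=WA'$, where $A'$ has the rows $\vy_v$. Column $x$ of $A$ is then a combination of those columns of $W$ that are indexed by the path from $f(x)$ to the root. So every depth-decomposition gives an extended depth-decomposition in the sense of~\cite{ChaCKKP}, on the same tree.

\section{Structure of optimal row forests}
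\label{sec:struct}

Call a non-zero subspace of $\FF^X$ \emph{connected} if it is not the sum of two non-zero subspaces with disjoint supports. Every subspace is a sum of connected subspaces with pairwise disjoint supports, which we call its \emph{components}. Parts (b) and (d) of the next lemma are the row space forms of minor-monotonicity~\cite{KarKLM} and of the recursion in~\cite{ChaCKKP,GajPP}.

\begin{lemma}
\label{lm:basic}
Let $R$ be a subspace of $\FF^X$.
\begin{enumerate}
\item[(a)] If $S$ is a subspace of $R$, then $\td(R)\le\td(S)+\dim R-\dim S$.
\item[(b)] If $Y\subseteq X$, then $\td(R|_Y)\le\td(R)$ and $\td(R[Y])\le\td(R)$.
\item[(c)] If $R$ is a sum of subspaces $R_i$ with disjoint supports, then $\td(R)=\max_i\td(R_i)$.
\item[(d)] If $R$ is connected, then it has a hyperplane $H$ with $\td(H)<\td(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the labels of a row forest of $S$ to a basis of $R$, and put the new vectors on a path above all roots.

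(b) Take a row forest of $R$. For $R|_Y$, set the coordinates outside $Y$ to zero and remove redundant vertices. For $R[Y]$, it suffices to treat $Y=X\setminus\{x\}$ with $x$ in the support of $R$. The vertices whose labels are non-zero at $x$ are pairwise comparable; let $v$ be the lowest. Subtract multiples of $\vy_v$ from the labels of the ancestors of $v$ so that they vanish at $x$. We still have a row forest, since a vertex incomparable with an ancestor of $v$ is incomparable with $v$. Now remove $v$.

(c) Take the union of optimal row forests for one inequality, and use (b) for the other.

(d) An optimal row forest of $R$ is a single tree. Remove its root.
\end{proof}

We will find the hyperplane in (d) with the help of Gaussian elimination. Let $J\subseteq X$ index a basis of the columns of a matrix with row space $R$. Then $R$ has a unique basis $(\va_i)_{i\in J}$ that restricts to the identity matrix on $J$, and
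\begin{equation}
\label{eq:expand}
\vy=\sum_{i\in J}\vy(i)\,\va_i\qquad\text{for all }\vy\in R.
\end{equation}
We call the matrix with rows $\va_i$ a \emph{standard matrix} of $R$, and we regard its dual graph $G$ as a graph on $J$. For $I\subseteq J$, the rows $\va_i$, $i\in I$, form a standard matrix of their span $R(I)$, with dual graph $G[I]$. We need two observations.
\begin{itemize}
\item By~\eqref{eq:expand}, $R(I)=R[Y]$ whenever $Y$ contains the support of $R(I)$ and $Y\cap J=I$. In particular, $\td(R(I))\le\td(R)$.
\item For $I\neq\emptyset$, the space $R(I)$ is connected if and only if $G[I]$ is. Indeed, the components of $G[I]$ span spaces with disjoint supports. Conversely, let $R(I)=R'\oplus R''$ with disjoint supports, and write $\va_i=\vy'+\vy''$ accordingly. One of the two summands vanishes on $J$, and so is zero by~\eqref{eq:expand}. Thus each row lies in $R'$ or in $R''$, and no edge joins rows of different kinds.
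\end{itemize}

For $x\in X$, let $N(x)=\{i\in J:\va_i(x)\ne0\}$. For each edge $e$ of $G$, fix a column $x_e$ such that $N(x_e)$ contains both ends of $e$. Every non-empty set $I\subseteq N(x)$ defines a hyperplane of $R$, namely
\[H(x,I)=\Bigl\{\vy\in R:\sum_{i\in I}\va_i(x)\,\vy(i)=0\Bigr\}.\]

Suppose that $R$ is connected, and let $T$ be a depth-first search tree of $G$. Set $R_u=R(T_u)$ for $u\in J$. The spaces $R_u$ are connected. Since adjacent vertices of $G$ are comparable in $T$, the spaces $R_u$ and $R_w$ have disjoint supports if $u$ and $w$ are incomparable. A \emph{$d$-core} of $T$ is a subtree obtained as follows: keep the root, and for every vertex kept, keep the $d+1$ children $w$ with the largest values of $\td(R_w)$. Ties are broken arbitrarily, and all children are kept if there are at most $d+1$.

\begin{lemma}
\label{lm:core}
Let $R$ be connected with $\td(R)=d<\dim R$, and let $C$ be a $d$-core of $T$. Then $\td(H(x_e,I))<d$ for some edge $e$ of $C$ and some non-empty $I\subseteq N(x_e)$.
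\end{lemma}

\begin{proof}
References (a)--(d) are to Lemma~\ref{lm:basic}. Among the subspaces $S$ of $R$ with $\td(S)+\codim S\le d$, choose one of least dimension, and let $t=\td(S)$. By (a), $\codim S=d-t$. Since $\dim R>d$, we have $S\ne0$ and $t\ge1$. At least two components of $S$ have tree-depth $t$. Otherwise, by (c), exactly one does, and replacing it with the hyperplane from (d) contradicts the choice of $S$.

We claim that the support of some component of $S$ contains exactly one end of an edge of $C$. Suppose not. As $C$ is connected, at most one component has support meeting $V(C)$. Let $S_1$ be this component, or zero if there is none, and let $S_2$ be the sum of the other components. Then $\td(S_2)=t$, and the support $Z_2$ of $S_2$ avoids $V(C)$. Let $U$ be the set of vertices of $T$ that are not in $C$ but have their parent in $C$.

First assume that $\td(R_u)<t$ for all $u\in U$. The space $R[X\setminus V(C)]$ is the sum of the spaces $R_u$, $u\in U$, which have disjoint supports. So $\td(R[Z_2])<t$ by (c) and (b), and $R[Z_2]$ therefore contains $S_2$ properly. Now $S_1\oplus R[Z_2]$ has tree-depth at most $t$ and codimension less than $d-t$, which contradicts (a).

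Next assume that $\td(R_u)\ge t$ for some $u\in U$. Then $u$ has siblings $u_0,\ldots,u_d$ in $C$ with $\td(R_{u_j})\ge t$. Let $Q_j$ be the support of $R_{u_j}$ and let $Q=Q_0\cup\cdots\cup Q_d$, so that $R[Q]=R_{u_0}\oplus\cdots\oplus R_{u_d}$. By (d), $S_1$ has a subspace $S_1'$ of codimension at most one with $\td(S_1')<t$. The space $S'=S_1'\oplus S_2$ has codimension at most $d-t+1\le d$ in $R$, so $S'[Q]$ has codimension at most $d$ in $R[Q]$. Moreover, $S'[Q]$ is contained in the sum of the $d+1$ spaces $S'[Q]|_{Q_j}\subseteq R_{u_j}$. These inclusions cannot all be proper, so for some $j$,
\[R_{u_j}=S'[Q]|_{Q_j}=S_1'[Q]|_{Q_j}\oplus S_2[Q]|_{Q_j}.\]
The two summands have disjoint supports, so the connected space $R_{u_j}$ equals one of them. But the first has tree-depth less than $t$ by (b), and the second does not have $u_j$ in its support. This contradiction proves the claim.

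Let $e$ be the edge from the claim and let $x=x_e$. Let $Z$ be either the support from the claim or its complement in $X$, whichever does not contain $x$. Then $S=S[Z]\oplus S[X\setminus Z]$, and the set $I=N(x)\cap Z$ contains an end of $e$. The sum $\sum_{i\in I}\va_i(x)\vy(i)$ equals $\vy(x)=0$ for $\vy\in S[Z]$ by~\eqref{eq:expand}, and it vanishes term by term for $\vy\in S[X\setminus Z]$. Hence $S\subseteq H(x,I)$, and (a) gives $\td(H(x,I))\le t+(d-t-1)<d$.
\end{proof}

The next lemma bounds the number of hyperplanes that appear in Lemma~\ref{lm:core}. Set $p_d=2^{d(d+1)/2}$.

\begin{lemma}
\label{lm:bounds}
If $\td(R)\le d$, then for every standard matrix of $R$, each set $N(x)$ has fewer than $2^d$ elements and each path in $G$ has fewer than $p_d$ vertices.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. If $x\in J$, then $|N(x)|=1$. Otherwise $N(x)\cup\{x\}$ is a circuit, and Propositions~\ref{prop:circuit} and~\ref{prop:easy} give $|N(x)|<2^d$.

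For paths we use induction on $d$. We may assume that $G$ is connected, that $\td(R)=d$, and, since $d<p_d$, that $\dim R>d$. Let $H=H(x,I)$ be the hyperplane from Lemma~\ref{lm:core}. Then $R(J\setminus I)=R[X\setminus I]=H[X\setminus I]$ has tree-depth less than $d$, so paths in $G-I$ have fewer than $p_{d-1}$ vertices. A path in $G$ thus has at most $|I|+(|I|+1)(p_{d-1}-1)<2^dp_{d-1}=p_d$ vertices.
\end{proof}

\section{Algorithms for matrices and integer programming}
\label{sec:alg}

We first treat an arbitrary field. By Proposition~\ref{prop:easy}, the next theorem also computes an optimal depth-decomposition, and the order of the field is not a parameter.

\begin{theorem}
\label{thm:field}
Given $d\ge0$ and an $m\times n$ matrix $A$ with row space $R$, one can either determine that $\td(R)>d$ or find a row forest of $R$ of height $\td(R)$ in $2^{2^{O(d^2)}}\mathrm{poly}(m,n)$ steps, counting each field operation as one step. For rational $A$, the bit complexity is $2^{2^{O(d^2)}}\mathrm{poly}(m,n,\ec(A))$.
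\end{theorem}

\begin{proof}
On input $(R,d)$, where $R$ is given by a spanning set, the algorithm returns the empty forest if $R=0$ and proceeds as follows otherwise.
\begin{enumerate}
\item Compute a standard matrix of $R$ and a depth-first search forest of its dual graph. Reject if some $|N(x)|$ is at least $2^d$ or the forest has height at least $p_d$; this always happens if $d=0$. Otherwise run Steps 2 and 3 on the span of each tree separately, and return the union of the results, rejecting if any run rejects. From now on, $R$ denotes the span of a single tree $T$.
\item Recurse on $(R_u,d-1)$ for every vertex $u$ of $T$. If the call for the root returns a forest, return it. Otherwise, if $\dim R=d$, return a path labelled by the rows.
\item Construct a $d$-core $C$, using the value $d$ for $\td(R_u)$ whenever the call for $u$ rejected. Recurse on $(H(x_e,I),d-1)$ for every edge $e$ of $C$ and every non-empty $I\subseteq N(x_e)$. If some call returns a forest, add a new root labelled $\va_i$ for some $i\in I$, and return the result. Otherwise reject.
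\end{enumerate}
We prove correctness by induction on $d$. Step 1 is justified by Lemmas~\ref{lm:bounds} and~\ref{lm:basic}(c). If the call for the root in Step 2 rejects, then $\td(R)\ge d$, so any row forest of height at most $d$ returned afterwards is optimal. If Step 3 is reached and $\td(R)=d$, then $\dim R>d$ and $\td(R_u)\le d$ for all $u$. So $C$ is indeed a $d$-core, and some call succeeds by Lemma~\ref{lm:core}.

The dimensions of the spaces in Step 2 add up to at most $p_d\dim R$, and Step 3 makes at most $(d+1)^{p_d}2^{2^d}$ calls. All these spaces are non-zero. The total dimension of the inputs thus grows by a factor of at most $2^{2^{O(d^2)}}$ from one level of the recursion to the next. The recursion has depth at most $d$, so there are at most $2^{2^{O(d^2)}}m$ calls altogether. This gives the bound on the number of steps.

Over the rationals, Gaussian elimination takes polynomial time~\cite{Edm}. Suppose that a call receives a matrix with entry complexity $\ell$ and passes the test in Step 1. The non-zero entries in each column of the standard matrix solve a non-singular system of fewer than $2^d$ equations whose coefficients are entries of the received matrix. By Cramer's rule, they have bit length $2^{O(d)}\ell$. The same bound holds for the matrices that are passed on: for fixed $i\in I$, the space $H(x,I)$ is spanned by the vectors $\va_j$ with $j\notin I$ and the vectors $\va_i(x)\va_j-\va_j(x)\va_i$ with $j\in I$. Hence the input of every call has entry complexity $2^{O(d^2)}\ec(A)$.
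\end{proof}

To obtain small entries, we run the greedy procedure of Section~\ref{sec:equal} once more.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Recall that $\bd(A)=\td(R)$. By Theorem~\ref{thm:field} and Proposition~\ref{prop:easy}, we either learn that $\bd(A)>d$ or obtain a depth-decomposition $(T,f)$ of depth $\bd(A)\le d$. For each non-root vertex $v$, extend a maximal independent set of columns in $X\setminus X_v$ to a basis $J$ of the columns, and compute the corresponding standard matrix. Its rows $\va_i$ with $i\in J\cap X_v$ vanish outside $X_v$, and by~\eqref{eq:nullity} they form a basis of $R[X_v]$. Apply Theorem~\ref{thm:greedy} with these bases and pad the labels with zero rows. This gives a matrix $A'$ row-equivalent to $A$ with $\td_D(A')=\bd(A)$. An invertible matrix $B$ with $A'=BA$ is found by Gaussian elimination.

Every non-zero row of $A'$ is a row of a standard matrix of $R$. By Lemma~\ref{lm:bounds} and Cramer's rule, its non-zero entries are ratios of minors of $A$ of order less than $2^d$. Such a minor has absolute value at most $(2^d2^{\ec(A)})^{2^d}$, so $\ec(A')=O(2^d(d+\ec(A)))$.
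\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ip}]
As in~\cite{ChaCKKP}, we reduce to the theorem of~\cite{EisHKKLO,KouLO} that~\eqref{eq:ip} is fixed parameter tractable with parameters $\td_D(A)$ and $\ec(A)$, and we adopt its conventions on how the objective is given. We may assume that $A\neq0$. Apply Theorem~\ref{thm:alg} for $d=1,2,\ldots$ until it returns a matrix $B$. Multiply the system $BA\vx=B\vb$ by the least common multiple of the denominators in $BA$, which is at most $(2^{\ec(BA)})!$. If the right side is not integral, the program is infeasible. Otherwise we have an integer program with the same objective, bounds and feasible set. Its matrix has dual tree-depth $\bd(A)$ and entry complexity bounded by a computable function of $\bd(A)$ and $\ec(A)$.
\end{proof}

\end{document}
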